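\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\LR}{{\sf LR}}
\newcommand{\HH}{{\sf H}}
\newcommand{\BZ}{{\sf BZ}}
\newcommand{\ty}{(\lambda,\mu,\nu)}

\title{\bf A short proof of the equivalence of\\ Littlewood-Richardson cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pak and Vallejo
that Littlewood-Richardson triangles, hives and Berenstein-Zelevinsky
triangles are linearly equivalent. It rests on one identity on a
trapezoid, and needs no rank computation or dimension count.
\end{abstract}

\section{Introduction}

The Littlewood-Richardson (LR) coefficients count several families of
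objects that look quite unlike each other. Among them are the LR
tableaux, the hives of Knutson and Tao, and the Berenstein-Zelevinsky (BZ)
triangles. Pak and Vallejo~\cite{pv} regarded these three families as
integer points of cones, and proved that two explicit linear maps, $\Phi$
and $\Psi$, identify them for every triple $\ty$. This paper gives a
simpler proof of their result, which consists of Theorems~\ref{phi}
and~\ref{main} below.

The map $\Phi$ is a change of variables. The substance of the result is
that every BZ triangle comes from exactly one LR triangle of a prescribed
type, and we deduce this from two observations. First, the three hexagon
equations and the three boundary conditions are all instances of a single
identity on a trapezoid. Second, if two solutions of these equations share
one of their three families of entries, then the other two families of
their difference are constant along lines, and vanish where those lines
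meet the boundary. So it is enough to match one family, and that family
can simply be copied into the LR triangle.

\smallskip

BZ triangles were introduced in~\cite{bz}. Bijections with tableaux were
found by Carr\'e~\cite{car} for BZ triangles and by Fulton~\cite{bu} for
hives. Knutson and Tao~\cite{kt} related BZ patterns to hives in two
steps, passing through honeycombs. Doolan and Kim~\cite{dk} related
tableaux to hives through Gelfand-Tsetlin patterns. The closest argument
to ours is the direct one in~\cite{pv}. It computes the rank of the
hexagon equations, checks that a two-parameter family of arrays consists
of preimages, counts dimensions to see that there are no others, and then
compares their types.

Several of our ingredients are known. The maps, the notation and the
substitution that proves Theorem~\ref{phi} are from~\cite{pv}, and
Lemma~\ref{tab} is standard. Adding two rhombus inequalities on a trapezoid
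is the usual way to see that the boundary differences of a hive
decrease~\cite[\S4]{pv}. Writing BZ entries on the edges of the hive graph
is the picture of Ocneanu's O-blades, see~\cite{cz}. Azenhas, King and
Terada~\cite{akt} specify a hive by its boundary and one family of rhombi.
Our contribution is the shorter route to Theorem~\ref{main}.

\smallskip

Sections 2--5 introduce the objects and state the results. All proofs are
in Section~6, and none of them relies on the literature. Section~7
contains a few remarks.

\section{Littlewood-Richardson tableaux}

Fix an integer $k\ge1$. For $\lambda\in\R^k$ put
$|\lambda|=\lambda_1+\dots+\lambda_k$. By a \emph{partition} we mean a
weakly decreasing $k$-tuple of non-negative integers.

An \emph{LR tableau} of shape $\lambda/\mu$ and content $\nu$ fills the
skew diagram $\lambda/\mu$ with $\nu_i$ copies of $i$, for each $i$,
subject to two rules. Entries increase weakly along rows and strictly down
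columns. And when the rows are read from right to left, top row first, the
$(i+1)$'s read so far never outnumber the $i$'s. The number of such
tableaux is $c^\lambda_{\mu\nu}$; it is zero unless $\mu\subseteq\lambda$
and $|\lambda|=|\mu|+|\nu|$. Here is one with $\lambda=(9,6,4)$,
$\mu=(5,2,0)$ and $\nu=(7,4,1)$:
\begin{equation}\label{example}
\begin{matrix}
\cdot&\cdot&\cdot&\cdot&\cdot&1&1&1&1\\
\cdot&\cdot&1&2&2&2\\
1&1&2&3
\end{matrix}
\end{equation}

\section{Littlewood-Richardson triangles}

Let $T_k$ be the space of real arrays $A=(a_{ij})_{0\le i\le j\le k}$ with
$a_{00}=0$. The cone $\LR_k$ of \emph{LR triangles} is cut out of $T_k$ by
the following inequalities, for $1\le i\le j<k$:
\begin{align*}
\textstyle\sum_{p=0}^{i-1}a_{pj}-\sum_{p=0}^{i}a_{p,j+1}&\ge0,\tag{CS}\\
a_{i,j+1}&\ge0,\tag{P}\\
\textstyle\sum_{q=i}^{j}a_{iq}-\sum_{q=i+1}^{j+1}a_{i+1,q}&\ge0.\tag{LR}
\end{align*}
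The \emph{type} of any $A\in T_k$ is the triple $\ty$ given, for
$1\le j\le k$, by
\[
\mu_j=a_{0j},\qquad
\lambda_j=\sum_{p=0}^{j}a_{pj},\qquad
\nu_j=\sum_{q=j}^{k}a_{jq}.\tag{B}
\]
Both $|\lambda|$ and $|\mu|+|\nu|$ equal the sum of all entries of $A$. We
write $\LR_k\ty$ for the set of LR triangles of type $\ty$.

\begin{lemma}\label{tab}
Let $\lambda,\mu,\nu$ be partitions. Put $a_{0j}=\mu_j$, and let $a_{ij}$
count the $i$'s in row $j$ of a tableau. This defines a bijection from the
LR tableaux of shape $\lambda/\mu$ and content $\nu$ to the integer points
of $\LR_k\ty$.
\end{lemma}

\section{Hives}

The \emph{hive graph} $\Delta_k$ is the triangular grid with vertices
$(i,j)$, $0\le i\le j\le k$, drawn as in Figure~\ref{fig}. We view
$H=(h_{ij})\in T_k$ as a labeling of these vertices. Each inner edge is the
short diagonal of a rhombus. The \emph{slack} of $H$ on that edge is the sum
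of the labels at its two ends, minus the sum of the labels at the other two
vertices of the rhombus.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(2cm,0cm)},y={(-1cm,-1.73cm)},font=\small,
  lab/.style={fill=white,inner sep=1.5pt}]
\foreach \t in {0,1,2}
  {\draw (\t,\t)--(\t,3); \draw (0,\t)--(3-\t,3);
   \draw (0,\t+1)--(\t+1,\t+1);}
\foreach \m/\n in {0/0,0/1,1/1,0/2,1/2,2/2,0/3,1/3,2/3,3/3}
  \node[lab] at (\m,\n) {$h_{\m\n}$};
\foreach \m/\n in {1/1,1/2,2/2}
  {\node[lab] at (\m-.5,\n) {$x_{\m\n}$};
   \node[lab] at (\m-.5,\n+.5) {$y_{\m\n}$};
   \node[lab] at (\m,\n+.5) {$z_{\m\n}$};}
\end{tikzpicture}\hfill
\begin{tikzpicture}[font=\small,lab/.style={fill=white,inner sep=1.5pt}]
\draw (180:2.6)--(240:2.6)--(300:2.6)--(0:2.6);
\draw[very thick] (180:2.6)--(120:2.6)--(60:2.6)--(0:2.6)--cycle;
\foreach \t in {60,120,240,300} \draw (0,0)--(\t:2.6);
\node[lab] at (0,0) {$O$};
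\node at (180:2.85) {$P$}; \node at (120:2.85) {$Q$};
\node at (60:2.85) {$R$}; \node at (0:2.85) {$S$};
\node[lab] at (180:1.4) {$x_{i,j+1}$};
\node[lab] at (120:1.5) {$y_{ij}$};
\node[lab] at (60:1.5) {$z_{ij}$};
\node[lab] at (0:1.4) {$x_{i+1,j+1}$};
\node[lab] at (300:1.6) {$y_{i+1,j+1}$};
\node[lab] at (240:1.6) {$z_{i,j+1}$};
\end{tikzpicture}
\caption{The graph $\Delta_3$, and the six edges at an inner vertex
$O=(i,j+1)$.}
\label{fig}
\end{figure}

The inner edges are the sides of the downward triangles with vertices
$(i-1,j)$, $(i,j)$, $(i,j+1)$, where $1\le i\le j<k$. The slacks on the
top, left and right sides of such a triangle are
\begin{equation}\label{slack}
\begin{aligned}
x_{ij}&=(h_{i-1,j}-h_{i-1,j-1})-(h_{i,j+1}-h_{ij}),\\
y_{ij}&=(h_{i,j+1}-h_{ij})-(h_{i-1,j+1}-h_{i-1,j}),\\
z_{ij}&=(h_{ij}-h_{i-1,j})-(h_{i+1,j+1}-h_{i,j+1}).
\end{aligned}
\end{equation}
A \emph{hive} is a labeling whose slacks are all non-negative, and $\HH_k$
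is the cone of hives in $T_k$. The \emph{type} of any labeling $H$ is
given by
\[
\mu_j=h_{0j}-h_{0,j-1},\qquad
\lambda_j=h_{jj}-h_{j-1,j-1},\qquad
\nu_j=h_{jk}-h_{j-1,k},\tag{B$'$}
\]
and $\HH_k\ty$ is the set of hives of type $\ty$. Define
$\Phi_k\colon T_k\to T_k$ by
\[
\Phi_k(A)=H,\qquad h_{ij}=\sum_{p=0}^{i}\sum_{q=p}^{j}a_{pq}.
\]
For the tableau~\eqref{example} we get
\[
A=\begin{matrix}0\\5\quad4\\2\quad1\quad3\\0\quad2\quad1\quad1\end{matrix}
\qquad\qquad
H=\begin{matrix}0\\5\quad9\\7\quad12\quad15\\7\quad14\quad18\quad19\end{matrix}
\]

\begin{theorem}\label{phi}
The map $\Phi_k$ is an automorphism of $T_k$ that preserves volume and the
integer lattice. For every $A\in T_k$, the labeling $\Phi_k(A)$ has the
type of $A$, and its slacks $x_{ij},y_{ij},z_{ij}$ are the left sides of
{\rm(CS)}, {\rm(P)}, {\rm(LR)}. Hence $\Phi_k$ restricts to bijections
$\LR_k\to\HH_k$ and $\LR_k\ty\to\HH_k\ty$.
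\end{theorem}

Two corollaries follow at once, the first by Lemma~\ref{tab}.

\begin{corollary}
For partitions $\lambda,\mu,\nu$, the polytope $\HH_k\ty$ contains
$c^\lambda_{\mu\nu}$ integer points.
\end{corollary}

\begin{corollary}
The polytopes $\LR_k\ty$ and $\HH_k\ty$ have the same lattice-normalized
volume.
\end{corollary}

\section{Berenstein-Zelevinsky triangles}

From now on $k\ge2$. Let $X=(x_{ij},y_{ij},z_{ij})_{1\le i\le j<k}$ be an
arbitrary real labeling of the inner edges of $\Delta_k$, indexed as above.
(The customary picture puts each label at the midpoint of its edge.) We say
that $X\in W_{k-1}$ if, at every inner vertex, any two consecutive edges
have the same sum as the two edges opposite to them. By Figure~\ref{fig},
these \emph{hexagon equations} are, for $1\le i\le j<k-1$,
\begin{align*}
y_{ij}+z_{ij}&=y_{i+1,j+1}+z_{i,j+1},\tag{BZ1}\\
x_{i,j+1}+y_{ij}&=x_{i+1,j+1}+y_{i+1,j+1},\tag{BZ2}\\
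x_{i,j+1}+z_{i,j+1}&=x_{i+1,j+1}+z_{ij}.\tag{BZ3}
\end{align*}
The cone $\BZ_{k-1}$ of \emph{BZ triangles} consists of the elements of
$W_{k-1}$ with non-negative entries.

For $1\le j<k$, exactly two inner edges meet at each of the boundary
vertices $(0,j)$, $(j,j)$, $(j,k)$. We say that $X$ has \emph{type} $\ty$ if
their sums are
\begin{align*}
x_{1j}+y_{1j}&=\mu_j-\mu_{j+1},\tag{B1}\\
x_{jj}+z_{jj}&=\lambda_j-\lambda_{j+1},\tag{B2}\\
y_{j,k-1}+z_{j,k-1}&=\nu_j-\nu_{j+1}.\tag{B3}
\end{align*}
Thus $X$ determines each of $\lambda,\mu,\nu$ up to an additive constant.
We write $\BZ_{k-1}\ty$ for the set of BZ triangles of type $\ty$.

Let $\Psi_k(H)$ be the labeling of the inner edges by the
slacks~\eqref{slack} of $H$, and put $\Theta=\Psi_k\circ\Phi_k$. In our
example, the triples $(x_{ij},y_{ij},z_{ij})$ for $ij=11,12,22$ are
$(2,1,1)$, $(0,2,1)$, $(0,1,2)$.

\begin{lemma}\label{trap}
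For every $H\in T_k$, the labeling $\Psi_k(H)$ lies in $W_{k-1}$ and has
the type of $H$.
\end{lemma}

\begin{theorem}\label{main}
The image of $\LR_k$ under $\Theta$ is $\BZ_{k-1}$. For all
$\lambda,\mu,\nu\in\R^k$ with $|\lambda|=|\mu|+|\nu|$, the map $\Theta$
restricts to a bijection
\[
\LR_k\ty\longrightarrow\BZ_{k-1}\ty .
\]
If $\lambda,\mu,\nu$ are integral, it matches the integer points of the two
polytopes.
\end{theorem}

Combining this with Theorem~\ref{phi} and Lemma~\ref{tab} gives the next
two statements.

\begin{corollary}
Theorem~\ref{main} also holds with $\HH_k$ and $\Psi_k$ in place of $\LR_k$
and~$\Theta$.
\end{corollary}

\begin{corollary}
For partitions with $|\lambda|=|\mu|+|\nu|$, the polytope $\BZ_{k-1}\ty$
contains $c^\lambda_{\mu\nu}$ integer points.
\end{corollary}

The remaining results of~\cite{pv} come out of the same argument. In
particular, the dimension of $W_{k-1}$ is now a consequence of the proof
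and not a step in it.

\begin{corollary}\label{split}
The map $A\mapsto(\Theta(A),a_{0k},a_{kk})$ is an isomorphism
$T_k\to W_{k-1}\times\R^2$ taking $\LR_k$ onto $\BZ_{k-1}\times\R^2$. So
$\dim W_{k-1}=\dim T_k-2$. The map $\Omega_k$ that sends $X$ to the preimage
of $(X,0,0)$ embeds $\BZ_{k-1}$ in $\LR_k$, and it inverts the bijection of
Theorem~\ref{main} when $\mu_k=\nu_k=0$.
\end{corollary}

\section{Proof of results}

The first proof only supplies the link with tableaux, and is not used for
the two theorems.

\begin{proof}[\bf Proof of Lemma~\ref{tab}]
A filling with weakly increasing rows is the same as a matrix
$(a_{ij})_{1\le i,j\le k}$ of non-negative integers. Its shape and content
prescribe the line sums of the matrix. In row $j$, the boxes of $\mu$ and
the entries $\le i$ occupy the first $\sum_{p=0}^i a_{pj}$ columns. So the
columns increase strictly if and only if (CS) holds for all $1\le i\le k$
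and $1\le j<k$.

In each row the $(i+1)$'s are read just before the $i$'s. So the reading
rule says that $\sum_{q=1}^{j}a_{iq}\ge\sum_{q=1}^{j+1}a_{i+1,q}$ for
$1\le i<k$ and $0\le j<k$. By induction on $j$, the cases $i>j$ amount to
$a_{ij}=0$ for all $i>j$. Given this, the other cases are (LR), the line
sums are those in (B), and the cases $i>j$ of (CS) reduce to
$\lambda_j\ge\lambda_{j+1}$, which is true.

Finally, every point of $\LR_k\ty$ has non-negative entries. Off the
diagonal this is (P), and (LR) with $i=j$ gives
$a_{11}\ge\dots\ge a_{kk}=\nu_k\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{phi}]
Each $h_{ij}$ is $a_{ij}$ plus a sum of lexicographically earlier entries.
So $\Phi_k$ has a unitriangular integer matrix, which proves the first
claim. By the definition of $\Phi_k$,
\[
h_{ij}-h_{i,j-1}=\sum_{p=0}^{i}a_{pj},\quad
h_{ij}-h_{i-1,j}=\sum_{q=i}^{j}a_{iq},\quad
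h_{jj}-h_{j-1,j-1}=\sum_{p=0}^{j}a_{pj}.
\]
Every bracket in~\eqref{slack} and every difference in (B$'$) has one of
these forms. Substitution turns~\eqref{slack} into the left sides of (CS),
(P), (LR), and turns (B$'$) into~(B).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{trap}]
Let $P,Q,R,S$ be four consecutive neighbors of a vertex $O$. They form a
trapezoid whose base $PS$ has midpoint $O$, as in Figure~\ref{fig}. The
slacks on $OQ$ and $OR$ add up to
\begin{equation}\label{key}
(h_O+h_Q-h_P-h_R)+(h_O+h_R-h_Q-h_S)=2h_O-h_P-h_S,
\end{equation}
which depends only on the base. If $O$ is an inner vertex, each of the
three bases through $O$ carries two opposite trapezoids, and we get
(BZ1)--(BZ3). If $O$ is $(0,j)$, $(j,j)$ or $(j,k)$ with $1\le j<k$, the
base lies on the boundary. By (B$'$), the right side of~\eqref{key} is then
$\mu_j-\mu_{j+1}$, $\lambda_j-\lambda_{j+1}$ or $\nu_j-\nu_{j+1}$, and we
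get (B1)--(B3).
\end{proof}

By Theorem~\ref{phi} and Lemma~\ref{trap}, for every $A\in T_k$:
\begin{enumerate}
\item[(a)] $\Theta(A)$ lies in $W_{k-1}$ and has the type of $A$;
\item[(b)] the entries of $\Theta(A)$ are the left sides of (CS), (P), (LR);
in particular, $A\in\LR_k$ if and only if $\Theta(A)\in\BZ_{k-1}$.
\end{enumerate}

\begin{lemma}\label{lift}
Let $X\in W_{k-1}$, and let $\mu,\nu\in\R^k$ satisfy {\rm(B1)} and
{\rm(B3)}. Among the arrays $A\in T_k$ whose type has the form
$(\lambda',\mu,\nu)$, exactly one satisfies $\Theta(A)=X$.
\end{lemma}

\begin{proof}[\bf Proof]
By (B) and (b), exactly one of these arrays gives the correct $y$-entries,
namely
\begin{equation}\label{inverse}
a_{0j}=\mu_j,\qquad a_{i,j+1}=y_{ij},\qquad
a_{ii}=\nu_i-\sum_{j=i}^{k-1}y_{ij}.
\end{equation}
For this $A$ put $X'=X-\Theta(A)$, so that all $y'_{ij}=0$. By (a), $X'$
lies in $W_{k-1}$ and satisfies (B1) and (B3) with zero right sides. Hence
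(BZ2), (B1), (BZ1), (B3) read
\[
x'_{i,j+1}=x'_{i+1,j+1},\qquad x'_{1j}=0,\qquad
z'_{ij}=z'_{i,j+1},\qquad z'_{i,k-1}=0.
\]
So $x'_{ij}$ does not depend on $i$ and vanishes for $i=1$, while $z'_{ij}$
does not depend on $j$ and vanishes for $j=k-1$. Therefore $X'=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By (a) and (b), $\Theta$ maps $\LR_k$ into $\BZ_{k-1}$ and $\LR_k\ty$ into
$\BZ_{k-1}\ty$. Every $X\in\BZ_{k-1}$ satisfies (B1) and (B3) for some
$\mu,\nu$. So it has a preimage by Lemma~\ref{lift}, and this preimage lies
in $\LR_k$ by~(b).

Now let $X\in\BZ_{k-1}\ty$, and let $A$ be its unique preimage with a type
of the form $(\lambda',\mu,\nu)$. By (a) and (B2), $\lambda'$ and $\lambda$
have the same consecutive differences. They also have the same sum,
$|\mu|+|\nu|$. So $\lambda'=\lambda$, which proves the bijection. Integer
points correspond because~\eqref{inverse} and $\Theta$ have integer
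coefficients.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{split}]
By (B), $a_{0k}=\mu_k$ and $a_{kk}=\nu_k$. Given $X$, any values of these
two numbers extend uniquely to solutions $\mu,\nu$ of (B1) and (B3). So the
map is bijective by (a) and Lemma~\ref{lift}. The rest follows from (b) and
Theorem~\ref{main}.
\end{proof}

\section{Final remarks}

The hypothesis $|\lambda|=|\mu|+|\nu|$ is left implicit
in~\cite[Theorem~5.2]{pv}, but it cannot be dropped. For $k=2$,
$\lambda=(1,1)$ and $\mu=\nu=(0,0)$, the BZ polytope is a point and the LR
polytope is empty. No generality is lost by imposing it. The LR polytope is
always empty when it fails, and every BZ polytope has a type for which it
holds, since we may add a constant to $\lambda$.

\smallskip

Lemma~\ref{lift} uses the same two hexagon equations
as~\cite[Lemma~6.1]{pv}. The saving comes from two choices. We apply the
equations to a difference, where each has only two terms, so the preimage
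is never substituted into the formulas for $x$ and $z$. And we fix $\mu$ and
$\nu$ from the start, so that existence, uniqueness, type and integrality
are all read from~\eqref{inverse}. The map $\Omega_k$ is nevertheless the
one written out in~\cite{pv}, because $\Theta(A)=X$ forces
$a_{0j}-a_{0,j+1}=x_{1j}+y_{1j}$, $a_{i,j+1}=y_{ij}$ and
$a_{jj}-a_{j+1,j+1}=z_{jj}$.

\smallskip

Since no dimensions are counted, the real numbers play no special role. We
only add, subtract and compare entries, except that the step
$\lambda'=\lambda$ uses that $kt=0$ implies $t=0$. The bijections of
Theorems~\ref{phi} and~\ref{main} therefore hold, with the same proofs, for
entries in any totally ordered abelian group.

\bigskip
\noindent{\bf Keywords}: Littlewood-Richardson coefficients, hives,
Berenstein-Zelevinsky triangles, linear bijections

\end{document}
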